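\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\mult}{mult}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}

\begin{document}

\title[Fibrations over the line and fibered powers]
{The relative canonical class over the projective line and an effective fibered power theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $K_{X/\P^1}$ minus a fiber is pseudo-effective for every fibration $X\to \P^1$ which has non-uniruled general fiber and is not birationally a product. As a consequence, the $n$-th fibered power of a stable family of varieties of general type, of maximal variation over a projective manifold $B$, is of general type as soon as $n\ge \dim B+3$.
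\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold and $f:X\to \P^1$ be a fibration whose general fiber $F$ is not uniruled. The relative canonical class $K_{X/\P^1}=K_X+2F$ is then pseudo-effective, and one may ask how far it is from losing this property. In other words, how small can the number
\[
\theta(f)=\sup\left\{\, t \ \big\vert \ K_{X/\P^1}-tF \text{ is pseudo-effective}\,\right\}
\]
be when $f$ is not birationally a product?

If $f_*\omega_{X/\P^1}$ has a summand of positive degree then clearly $\theta(f)\ge 1$. For relatively minimal non-isotrivial fibrations by curves of genus $g\ge 2$, Tan, Tu and Zamora \cite{TTZ} showed that $K_X+F$ is even nef, and deduced that $K_{X/\P^1}^2\ge 4g-4$. In higher dimension $f_*\omega_{X/\P^1}$ may well be zero. For non-isotrivial fibrations the positivity of $\theta(f)$ follows from the work of Koll\'ar \cite{Kol87} when $F$ is of general type, and of Kawamata \cite{Kaw85} when $F$ has a good minimal model. These results rest on direct images of pluricanonical sheaves. Their effective versions, due to Esnault and Viehweg \cite{EV}, involve the plurigenera of $F$ and the singularities of its pluricanonical divisors. We give the optimal bound, which turns out to be the same for all fibers in all dimensions.

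\begin{thm}\label{T:line}
Let $X$ be a projective variety with canonical singularities, and $f:X\to\P^1$ be a fibration with general fiber $F$. Suppose that $f$ is not birationally trivial.
\begin{enumerate}
\item If $F$ is not uniruled then $K_{X/\P^1}-F$ is pseudo-effective.
\item If $K_X$ is $f$-nef then $K_{X/\P^1}-F$ is nef.
\end{enumerate}
\end{thm}

No form of abundance is assumed. Among the consequences are the inequality of Tan, Tu and Zamora in every dimension (Corollary \ref{C:volume}), the optimal lower bound for the summands of $f_*\omega_{X/\P^1}^{\otimes m}$ (Corollary \ref{C:direct}), and a converse to the Graber--Harris--Starr Theorem which uses a single quadratic base change (Theorem \ref{T:RC}).

\subsection{Fibered powers}
Our principal application concerns bases of arbitrary dimension. The fibered power theorem says that, for a family $X\to B$ of varieties of general type, the $n$-th fibered power $X^n_B$ dominates a positive dimensional variety of general type when $n$ is large. It is due to Caporaso, Harris and Mazur for curves \cite{CHM}, to Hassett for surfaces \cite{Has}, and to Abramovich in general \cite{Abr}. Its basic case is that of a stable family of maximal variation, where $X^n_B$ is itself of general type for large $n$. How large must $n$ be?

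If $rK_{X/B}$ is Cartier then a standard use of Kawamata--Viehweg vanishing shows that $n\ge r(\dim X+1)+2$ is enough. We will show that the fibers play no role at all. Stable families of maximal variation, and the open set $B^\circ\subset B$ attached to them, are defined in \S\ref{S:stable}.

\begin{thm}\label{T:powers}
Let $f:X\to B$ be a stable family of maximal variation over a projective manifold of dimension $k\ge1$, whose general fiber has canonical singularities.
\begin{enumerate}
\item The class $f^*K_B+(k+2)K_{X/B}$ is pseudo-effective. The variety $X^n_B$ is not uniruled for $n\ge k+2$, and is of general type for $n\ge k+3$.
\item If $B^\circ$ can be chosen with finite complement then $f^*K_B+(k+1)K_{X/B}$ is nef. The variety $X^n_B$ is not uniruled for $n\ge k+1$, and is of general type for $n\ge k+2$.
\end{enumerate}
\end{thm}

The bounds in (2), which apply in particular to all stable families of maximal variation over a curve, are optimal for every $k$. Those in (1) are therefore optimal up to one unit; we have not been able to decide whether this unit can be removed. Without stability there is no bound in terms of $k$ alone. Table \ref{Table:1} collects these facts.

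\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
{\bf Family} & {\bf $X^n_B$ not uniruled} & {\bf $X^n_B$ of general type} & {\bf Optimal}\\
\hline\hline
stable, $k=1$ & $n\ge 2$ & $n\ge 3$ & yes\\ \hline
stable, $B\setminus B^\circ$ finite & $n\ge k+1$ & $n\ge k+2$ & yes\\ \hline
stable & $n\ge k+2$ & $n\ge k+3$ & up to one\\ \hline
not stable & \multicolumn{3}{c|}{no bound depending only on $k$}\\ \hline
\end{tabular}
\medskip
\caption{Fibered powers of families of varieties of general type with maximal variation over a base of dimension $k$.}\label{Table:1}
\end{table}

The link between the two theorems is the following. By Theorem \ref{T:line}, the $\Q$-divisor $K_{X/B}$ has degree at least one on every horizontal rational curve which meets $f^{-1}(B^\circ)$, as if it were an ample line bundle. We have no such control over the boundary. Nevertheless, we will show that a suitable minimal model program never touches $f^{-1}(B^\circ)$.

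\subsection{Plan of the paper}
Section \ref{S:basic} fixes the terminology and states the results we borrow from the literature. Theorem \ref{T:line} and its numerical corollaries are proved in Section \ref{S:line}, and Theorem \ref{T:powers} in Section \ref{S:powers}. The examples behind the optimality statements are in Section \ref{S:examples}. Section \ref{S:RC} treats rationally connected varieties.

\section{Basic concepts}\label{S:basic}

\subsection{Fibrations}
We work over $\mathbb C$ and follow the terminology of \cite{KM} for singularities of pairs. A fibration $f:X\to B$ is a surjective morphism with connected fibers between normal projective varieties, with $\dim X>\dim B$. It is birationally trivial if $X$ is birational over $B$ to a product $Y\times B$. When $B=\P^1$ the letter $F$ stands both for a general fiber and for its class, so that $K_{X/\P^1}-F=K_X+F$.

A projective variety with canonical singularities is uniruled if and only if its canonical class is not pseudo-effective \cite{BDPP}. It is of general type if and only if its canonical class is big.

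\subsection{Minimal model program}\label{S:MMP}
We will use the cone and contraction theorems \cite[Theorem 3.7]{KM}, as well as the following results from \cite{BCHM}.
\begin{enumerate}
\item[(a)] A projective variety $X$ with canonical singularities has a terminalization, that is, a projective birational morphism $\mu:X'\to X$ with $X'$ terminal and $\Q$-factorial, and $K_{X'}=\mu^*K_X$.
\item[(b)] Flips of klt pairs exist. If $(X,\Delta)$ is a projective $\Q$-factorial klt pair and $K_X+\Delta$ is not pseudo-effective, then some $(K_X+\Delta)$-minimal model program ends with a contraction of fiber type.
\item[(c)] A fibration with smooth total space and general fiber of general type has a relative minimal model with terminal singularities.
\end{enumerate}
Recall also that discrepancies do not decrease along the program \cite[Lemma 3.38]{KM}, and that the divisorial contraction or the flip of a $K_X$-negative extremal ray preserves terminal $\Q$-factorial singularities.

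\subsection{Lengths of extremal rays}
Jovanovic, Lehmann and Riedl \cite{JLR} obtained the optimal constant in the bend-and-break theorem of Miyaoka and Mori \cite{MM}.

\begin{thm}\label{T:JLR}
Let $Z$ be a projective variety, $H$ be a nef divisor on it, and $\Gamma$ be an irreducible curve in the smooth locus of $Z$ with $K_Z\cdot \Gamma<0$. Through every point of $\Gamma$ passes a rational curve $C$ satisfying
\[
H\cdot C\le (\dim Z+1)\,\frac{H\cdot \Gamma}{-K_Z\cdot \Gamma}\, .
\]
\end{thm}

As they point out, this improves Kawamata's bound for the length of an extremal ray \cite{Kaw91}. We need the following form of it.

\begin{cor}\label{C:length}
Let $X$ be a projective klt variety and $\varphi:X\to S$ be the contraction of a $K_X$-negative extremal ray. Let $E$ be an irreducible component of the exceptional locus ($E=X$ if $\varphi$ is of fiber type), and set $e=\dim E-\dim\varphi(E)$. Through a general point of $E$ passes a rational curve $C$, contracted by $\varphi$, with $-K_X\cdot C\le e+1$.
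\end{cor}
\begin{proof}
Let $Z$ be the normalization of a component of a general fiber of $E\to\varphi(E)$, and let $H$ be the pull-back of $-K_X$ to $Z$. It is ample, and $K_Z\cdot H^{e-1}\le -H^e$. This is adjunction when $\varphi$ is of fiber type, and it is the Lemma of \cite{Kaw91} when $\varphi$ is birational. Apply Theorem \ref{T:JLR} to a general curve cut out on $Z$ by multiples of $H$.
\end{proof}

\subsection{Stable families}\label{S:stable}
A stable family over a smooth variety $B$ is a flat projective morphism $f:X\to B$, with connected semi-log canonical fibers of positive dimension, such that $K_{X/B}$ is $\Q$-Cartier and $f$-ample. We always assume that the general fiber has canonical singularities, so that it is the canonical model of a variety of general type.

The family has maximal variation if there is a dense open set $B^\circ\subset B$ such that the fibers over $B^\circ$ have canonical singularities, and each isomorphism class occurs only finitely many times among them.

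We list the properties of stable families that will be used.
\begin{enumerate}
\item[(S1)] Stability is preserved by base change, and $K_{X/B}$ commutes with base change. The scheme of isomorphisms between two stable families is finite over the base. For every smooth divisor $D$ on an open subset of $B$, the pair $(X,f^*D)$ is semi-log canonical over that subset. See \cite{Kol23}.
\item[(S2)] The fibered power $X^n_B\to B$ is a stable family, and $K_{X^n_B/B}=\sum_{i} p_i^*K_{X/B}$, where the $p_i:X^n_B\to X$ are the projections \cite{BHPS}.
\item[(S3)] If $B$ is projective then $K_{X/B}$ is nef \cite{Fuj}. If moreover $f$ has maximal variation then $K_{X/B}$ is big \cite{Kol87,KP}.
\end{enumerate}

The next lemma is well known.

\begin{lemma}\label{L:canonical}
If $f:X\to B$ is a stable family over a smooth variety then $X^n_B$ is a normal variety with canonical singularities for every $n\ge1$.
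\end{lemma}
\begin{proof}
Products of canonical singularities are canonical, so by (S2) we can assume $n=1$. Flatness implies that $X$ is irreducible and $S_2$. It is regular in codimension one, because the general fiber is normal and all the fibers are reduced.

Let $E$ be an exceptional divisor over $X$. If its center dominates $B$ then $a(E,X)\ge0$, since the general fiber is canonical. Otherwise, near a general point of the image of the center, take a smooth divisor $D$ containing this image. As $f^*D$ is Cartier, (S1) gives $a(E,X)\ge a(E,X,f^*D)+1\ge 0$.
\end{proof}

\section{Fibrations over the projective line}\label{S:line}

\subsection{Horizontal extremal rays}
Theorem \ref{T:line} will follow from the lemma below. The use of a mobile linear system as the boundary of a canonical pair goes back to Alexeev \cite{Ale}. Here the point is that a pencil taken with coefficient greater than one cannot acquire base points.

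\begin{lemma}\label{L:ray}
Let $X$ be a projective variety with terminal $\Q$-factorial singularities and $f:X\to\P^1$ be a fibration. If there is an extremal ray $R$ such that $(K_X+F)\cdot R<0$ and $F\cdot R>0$, then $f$ is birationally trivial.
\end{lemma}
\begin{proof}
The ray $R$ is $K_X$-negative. Let $\varphi:X\to S$ be its contraction. We claim that $\varphi$ is not birational.

Suppose it is, and let $X\dashrightarrow X^+$ be the divisorial contraction or the flip of $R$. The variety $X^+$ is terminal and $\Q$-factorial. Choose a rational number $\tau>1$ such that $(K_X+\tau F)\cdot R<0$, an integer $N>\tau$, and general fibers $F_1,\ldots,F_N$. Set
\[
\Delta=\frac{\tau}{N}\,(F_1+\cdots+F_N)\, .
\]
On a fixed resolution of $X$ the pull-backs of the $F_j$ are smooth, pairwise disjoint, and equal to their strict transforms. Since $X$ is terminal, it follows that
\begin{equation}\label{E:disc}
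a(E,X,\Delta)\ge 0\quad\text{for every divisor $E$ over $X$ other than $F_1,\ldots,F_N$.}
\end{equation}

Let $F_j^+$ and $\Delta^+$ be the strict transforms on $X^+$. The prime divisors $F_1^+$ and $F_2^+$ intersect. Indeed, if $\varphi$ is divisorial then every contracted curve meets both $F_1$ and $F_2$. If $\varphi$ is small then the $F_j^+$ have negative degree on the flipped curves, and so contain them.

Since $F_2^+$ is $\Q$-Cartier, an irreducible component $V$ of $F_1^+\cap F_2^+$ has codimension two. Terminal varieties are smooth in codimension two, so $X^+$ is smooth at a general point of $V$. Near such a point the $F_j^+$ belong to the pencil generated by the local equations of $F_1^+$ and $F_2^+$, and hence all of them contain $V$. The divisor $E$ obtained by blowing up $V$ is exceptional over $X^+$, so it is none of the $F_j$, and
\[
a(E,X,\Delta)\le a(E,X^+,\Delta^+)=1-\mult_V\Delta^+\le 1-\tau<0\, .
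\]
This contradicts (\ref{E:disc}) and proves the claim.

Thus $\varphi$ is of fiber type. As $F\cdot R>0$, the fibers of $\varphi$ are finite over $\P^1$. The general one is therefore a smooth rational curve $C$ with $K_X\cdot C=-2$. The integer $F\cdot C$ is positive and smaller than $2$. Consequently $(\varphi,f):X\to S\times\P^1$ is birational.
\end{proof}

\subsection{Proof of Theorem \ref{T:line}}
After passing to a terminalization we can assume that $X$ is terminal and $\Q$-factorial.

We start with (2). Suppose $K_X+F$ is not nef. Since $F$ is nef, the cone theorem provides an extremal ray $R$, spanned by a curve, such that $(K_X+F)\cdot R<0$. This curve does not lie in a fiber because $K_X$ is $f$-nef. So $F\cdot R>0$, and Lemma \ref{L:ray} gives a contradiction.

To prove (1), suppose $K_X+F$ is not pseudo-effective. Let $\Delta$ be half the sum of two general fibers. According to \S\ref{S:MMP} there is a $(K_X+\Delta)$-minimal model program
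\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_s
\]
with extremal rays $R_0,\ldots,R_s$, the last one being of fiber type. Assume that $X_i$ is terminal, that $f$ induces a morphism $f_i:X_i\to\P^1$, and that the transform of $\Delta$ is $\Q$-linearly equivalent to a fiber of $f_i$. This is the case for $i=0$. Since $f_i$ is not birationally trivial, Lemma \ref{L:ray} implies that its fibers have degree zero on $R_i$. Hence $R_i$ is $K_{X_i}$-negative and $f_i$ factors through its contraction. If $i<s$, the three assumptions pass to $X_{i+1}$.

For $i=s$ we obtain that the fibers of the contraction of $R_s$ lie in fibers of $f_s$. Then the general fiber of $f_s$, which is birational to $F$, is uniruled. This contradicts the hypothesis. \qed

\subsection{Volumes and direct images}

\begin{cor}\label{C:volume}
In the situation of Theorem \ref{T:line}\,(2), if $d=\dim F$ then
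\[
K_{X/\P^1}^{d+1}\ge (d+1)\,K_F^d\, .
\]
\end{cor}
\begin{proof}
The difference between the two sides is $(K_{X/\P^1}-F)^{d+1}$.
\end{proof}

\begin{cor}\label{C:direct}
Let $X$ be a projective manifold and $f:X\to\P^1$ be a fibration with general fiber of general type. If $f$ is not birationally trivial and $m\ge2$, then $f_*\omega_{X/\P^1}^{\otimes m}$ is a direct sum of line bundles of degree at least $m-1$.
\end{cor}
\begin{proof}
The direct image does not change if we replace $X$ by a relative minimal model. By Theorem \ref{T:line} the divisor $N=(m-1)(K_X+F)+F$ is then nef. It is also big, since $N^{d+1}\ge (m-1)^dK_F^d>0$, where $d=\dim F$. Kawamata--Viehweg vanishing, applied to the $\Q$-Cartier Weil divisor $K_X+N=mK_{X/\P^1}-mF$, and the Leray spectral sequence give
\[
H^1\big(\P^1,\, f_*\O_X(mK_{X/\P^1})\otimes\O_{\P^1}(-m)\big)=0\, .
\]
This is equivalent to the statement.
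\end{proof}

\section{Fibered powers of stable families}\label{S:powers}

Throughout this section $f:X\to B$ is as in Theorem \ref{T:powers}. We write $A=K_{X/B}$, which is nef and big by (S3). Notice that
\begin{equation}\label{E:shift}
K_X+tA=f^*K_B+(t+1)A\, .
\end{equation}

\subsection{Curves over rational curves}

\begin{lemma}\label{L:gap}
Let $C\subset X$ be an irreducible curve such that $f(C)$ is a rational curve meeting $B^\circ$. Then $A\cdot C$ is at least the degree of $C\to f(C)$. In particular $A\cdot C\ge1$.
\end{lemma}
\begin{proof}
Let $\P^1\to f(C)$ be the normalization and $h:Y\to\P^1$ be the induced stable family. Its general fiber is canonical, and so is $Y$ by Lemma \ref{L:canonical}. If $h$ were birationally trivial then its general fibers, being birational canonical models, would be isomorphic. This is excluded by the definition of $B^\circ$. Theorem \ref{T:line} implies that $K_{Y/\P^1}-F$ is nef.

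The normalization of $C$ maps to $Y$. The degree of $K_{Y/\P^1}$ on it is $A\cdot C$, and the degree of $F$ on it is the degree of $C\to f(C)$.
\end{proof}

\subsection{Arbitrary degenerations}

\begin{prop}\label{P:psef}
The class $K_X+(k+1)A$ is pseudo-effective.
\end{prop}
\begin{proof}
Let $\mu:X_0\to X$ be a terminalization. Set $A_0=\mu^*A$, and let $U\subset X_0$ be the preimage of $B^\circ$. Since $A_0$ is nef and big, there is an effective divisor $\Delta\sim_\Q(k+1)A_0$ such that $(X_0,\Delta)$ is klt. Suppose the proposition is false. Then there is a $(K_{X_0}+\Delta)$-minimal model program
\[
X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_s
\]
with extremal rays $R_0,\ldots,R_s$, the last one being of fiber type. If $A_i$ denotes the transform of $A_0$ on $X_i$ then
\begin{equation}\label{E:negative}
\big(K_{X_i}+(k+1)A_i\big)\cdot R_i<0\, .
\end{equation}

We will prove by induction that $U$ maps isomorphically onto an open subset of $X_i$, still denoted by $U$, and that the exceptional locus of the contraction $\varphi$ of $R_i$ is disjoint from $U$. For $i=s$ this is absurd. The second assertion for $i$ implies the first one for $i+1$. Hence we can assume that $U\subset X_i$, and that an irreducible component $E$ of the exceptional locus of $\varphi$ meets $U$. We have to reach a contradiction.

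\medskip
\noindent{\it Step 1. If $C\subset X_i$ is an irreducible curve meeting $U$, and $C_0$ is the closure of $C\cap U$ in $X_0$, then $A_i\cdot C\ge A_0\cdot C_0$.}

Let $W$ be the normalization of the graph of $X_0\dashrightarrow X_i$, with projections $p$ to $X_0$ and $q$ to $X_i$. Both are isomorphisms over $U$. The inverse of $X_0\dashrightarrow X_i$ contracts no divisor, so $G=q^*A_i-p^*A_0$ is $q$-exceptional. Moreover $-G$ is $q$-nef because $A_0$ is nef. The negativity lemma \cite[Lemma 3.39]{KM} implies that $G$ is effective. Its support is disjoint from $U$, and therefore $G$ has non-negative degree on the strict transform of $C$.

\medskip
\noindent{\it Step 2. The ray $R_i$ is $K_{X_i}$-negative, and $e=\dim E-\dim\varphi(E)$ is at most $k$.}

The ray $R_i$ is spanned by a curve meeting $U$. Step 1 gives $A_i\cdot R_i\ge0$, and (\ref{E:negative}) gives $K_{X_i}\cdot R_i<0$.

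The fibers of $U\to B^\circ$ are projective, and $K_{X_i}+(k+1)A_i$ is nef on them by (\ref{E:shift}). So they contain no curve contracted by $\varphi$. It follows that the intersection with $U$ of any fiber of $\varphi$ is quasi-finite over $B$. Applying this to the fiber through a general point of $E$ we get $e\le k$.

\medskip
\noindent{\it Step 3. Conclusion.}

Corollary \ref{C:length} provides a rational curve $C$ which spans $R_i$, meets $U$, and satisfies $-K_{X_i}\cdot C\le k+1$. As we have just seen, $C$ is not contained in a fiber of $U\to B^\circ$. Thus the image of $\mu(C_0)$ in $B$ is a rational curve meeting $B^\circ$. Step 1 and Lemma \ref{L:gap} imply
\[
A_i\cdot C\ge A_0\cdot C_0\ge A\cdot\mu(C_0)\ge 1\, .
\]
Therefore $(K_{X_i}+(k+1)A_i)\cdot C\ge0$, in contradiction with (\ref{E:negative}).
\end{proof}

\begin{remark}
With the original constant of Miyaoka and Mori in place of Theorem \ref{T:JLR}, the same proof shows that $K_X+2kA$ is pseudo-effective.
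\end{remark}

\subsection{Isolated degenerations}
When every curve in $B$ meets $B^\circ$ we gain one unit. The reason is that, in the extremal case, the rational curve can be produced on $B$ instead of $X$.

\begin{prop}\label{P:nef}
If $B\setminus B^\circ$ is finite then $K_X+kA$ is nef.
\end{prop}
\begin{proof}
Suppose not. Since $A$ is nef, the cone theorem gives a $K_X$-negative extremal ray $R$ with $(K_X+kA)\cdot R<0$. Let $\varphi$ be its contraction, and let $E$ and $e$ be as in Corollary \ref{C:length}. The divisor $K_X+kA$ is $f$-ample, so the fibers of $\varphi$ are finite over $B$ and $e\le k$.

If $e\le k-1$ then $R$ is spanned by a rational curve $C$ with $-K_X\cdot C\le k$. Lemma \ref{L:gap} gives $A\cdot C\ge1$, and we have a contradiction.

If $e=k$ then a component $Z$ of a fiber of $\varphi$ is finite and surjective over $B$. From (\ref{E:shift}) we see that $f^*K_B\cdot R<0$. So $-f^*K_B$ is ample on $Z$, and $B$ is a Fano manifold. By Mori's Theorem \cite[Theorem 1.10]{KM} it contains a rational curve $\Gamma$ with $-K_B\cdot\Gamma\le k+1$. Let $C\subset Z$ be an irreducible curve mapping onto $\Gamma$, say with degree $\delta$. Lemma \ref{L:gap} implies
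\[
(K_X+kA)\cdot C=\delta\,K_B\cdot\Gamma+(k+1)\,A\cdot C\ge -(k+1)\delta+(k+1)\delta=0\, .
\]
Since $C$ spans $R$, this is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:powers}}
Set $c=k+2$ in case (1), and $c=k+1$ in case (2). The assertions about $f^*K_B+cA$ are Propositions \ref{P:psef} and \ref{P:nef}, rewritten by means of (\ref{E:shift}).

The class $D_n=f^*K_B+nA$ is thus pseudo-effective for $n\ge c$. It is big for $n>c$, because $A$ is big. By (S2),
\[
n\,K_{X^n_B}=p_1^*D_n+\cdots+p_n^*D_n\, .
\]
The projections are surjective, so $K_{X^n_B}$ is pseudo-effective for $n\ge c$. For $n>c$ write $D_n\sim_\Q H+G$ with $H$ ample and $G$ effective. The divisor $\sum p_i^*H$ is ample, since $X^n_B$ is a subvariety of the $n$-fold product of $X$. Hence $K_{X^n_B}$ is big. As $X^n_B$ has canonical singularities by Lemma \ref{L:canonical}, the theorem follows. \qed

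\section{Optimality}\label{S:examples}

\begin{example}[Double covers]\label{E:double}
Fix $k\ge1$, and choose integers $d\ge 2$ and $a\ge d+2$ with $d(d-1)/2\ge k$. Let $\pi:X\to\P^d\times\P^k$ be the double cover branched along a general hypersurface of bidegree $(2a,2)$, and let $f:X\to B=\P^k$ be the projection.

Among the forms of degree $2a$ on $\P^d$, those having a singular zero with Hessian of rank at most one form a cone of codimension at least $1+d(d-1)/2>k$. Our family avoids this cone. Thus every singular point of a fiber of $f$ is a hypersurface singularity whose quadratic part has rank at least three. A general surface section through it is an ordinary double point. By Elkik's Theorem \cite[Theorem 5.42]{KM} the singularity is rational and, being Gorenstein, it is canonical.

Put $c=a-d-1>0$. The class $K_{X/B}=\pi^*\O(c,1)$ is ample, so $f$ is a stable family. If infinitely many fibers were isomorphic then, by (S1), the family would become constant over a projective curve mapping non-trivially to $B$. The constant sections would have degree zero against $K_{X/B}$, which is impossible. We can therefore take $B^\circ=B$.

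The variety $X^n_B$ is finite over $(\P^d)^n\times\P^k$, and its canonical class is the pull-back of
\[
\O(c,\ldots,c,\,n-k-1)\, .
\]
Hence $X^k_B$ is uniruled and $X^{k+1}_B$ is not of general type. This shows that Theorem \ref{T:powers}\,(2) is optimal.

Suppose now $k=1$. Then $K_{X/\P^1}-tF=\pi^*\O(c,1-t)$. So $\theta(f)=1$, and equality holds in Corollary \ref{C:volume}. Furthermore
\[
f_*\omega_{X/\P^1}^{\otimes m}=\Big(H^0(\P^d,\O(mc))\otimes\O_{\P^1}(m)\Big)\oplus\Big(H^0(\P^d,\O(mc-a))\otimes\O_{\P^1}(m-1)\Big)\, ,
\]
and for $a\ge 2d+2$ the bound of Corollary \ref{C:direct} is attained for every $m\ge2$.
\end{example}

\begin{example}[A pencil with a non-reduced member]\label{E:unstable}
Let $P$ be a general polynomial of degree $D\ge5$ in $D-2$ variables. The closures of its levels in $\P^{D-2}$ form a pencil, whose general member is smooth with ample canonical bundle. Over the affine line this is a stable family. It has both smooth and nodal members, so it has maximal variation by (S1). The member at infinity is a multiple hyperplane.

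The main component of the $n$-th fibered power is birational to a component of
\[
\{P(x_1)=P(x_2)=\cdots=P(x_n)\}\, .
\]
The homogenized equations define a complete intersection of $n-1$ hypersurfaces of degree $D$ in $\P^{n(D-2)}$. When $2n\le D$ it is a specialization of smooth Fano complete intersections, and hence it is covered by rational curves. Since $D$ is arbitrary, Theorem \ref{T:powers} has no analogue for families which are not stable, even for $k=1$.
\end{example}

\section{Rationally connected fibrations}\label{S:RC}

Graber, Harris and Starr \cite{GHS} proved that a fibration over $\P^1$ with rationally connected general fiber has rationally connected total space. The converse fails for any pencil of plane curves of positive genus. It becomes true after one base change.

\begin{thm}\label{T:RC}
Let $X$ be a projective manifold and $f:X\to\P^1$ be a fibration. There is a finite set $\Sigma\subset\P^1$ with the following property. If $g:\P^1\to\P^1$ has degree at least two and no critical value in $\Sigma$, then the base change $X_g$ of $X$ by $g$ is rationally connected if and only if the general fiber of $f$ is rationally connected.
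\end{thm}
\begin{proof}
The relative maximal rationally connected fibration \cite[\S IV.5]{Kol96} gives a projective manifold $Y$, a morphism $h:Y\to\P^1$ with connected fibers, and a dominant rational map $X\dashrightarrow Y$ over $\P^1$ with rationally connected general fiber. By \cite{GHS} the general fiber $F$ of $h$ is not uniruled. Let $\Sigma$ be the union of the sets of critical values of $f$ and $h$. For $g$ as in the statement, the base changes $X_g$ and $Y_g$ are projective manifolds.

If the general fiber of $f$ is rationally connected then so is $X_g$, again by \cite{GHS}. Otherwise $\dim F>0$. Since $X_g$ dominates $Y_g$, it is enough to show that $Y_g$ is not rationally connected.

If $h$ is birationally trivial then $Y_g$ dominates the non-uniruled variety $F$. If not, let $\rho:Y_g\to Y$ be the projection and $F_g$ be a fiber of $Y_g\to\P^1$. We have
\[
K_{Y_g}=\rho^*\big(K_{Y/\P^1}-F\big)+(\deg g-2)\,F_g\, ,
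\]
and Theorem \ref{T:line} implies that this class is pseudo-effective. In both cases $Y_g$ is not rationally connected.
\end{proof}

A similar computation applies to the fiber product of two different fibrations.

\begin{cor}
Let $f_1:X_1\to\P^1$ and $f_2:X_2\to\P^1$ be fibrations on projective manifolds, with non-uniruled general fibers and no common critical value. If neither is birationally trivial then $X_1\times_{\P^1}X_2$ is not uniruled.
\end{cor}
\begin{proof}
The fiber product is smooth. If $F_i$ is a general fiber of $f_i$, its canonical class is the sum of the pull-backs of $K_{X_1/\P^1}-F_1$ and $K_{X_2/\P^1}-F_2$. Both are pseudo-effective by Theorem \ref{T:line}.
\end{proof}

\end{document}
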